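\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lti}{L^{2,\infty}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}{Theorem}

\title{A Short Proof of the Lorentz Space Estimates\\ for the Ginzburg-Landau Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the estimates of Serfaty and Tice, which add a positive remainder to the vortex ball lower bound for the Ginzburg-Landau energy and control the covariant gradient in $\lti$ by the energy excess. The balls are enlarged one at a time, in finitely many steps, and the comparison field is taken just large enough to produce the lower bound. Its Lorentz norm is then estimated in a few lines, and this estimate also takes care of the modulus of the order parameter. The result is stronger than the original one: the sum of the squared degrees no longer appears.
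\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\Omega\subset\mr^2$ be bounded and open. The Ginzburg-Landau free energy of an order parameter $u:\Omega\to\mathbb{C}$ and a vector potential $A:\Omega\to\mr^2$ is
\begin{equation*}
F_\ep(u,A)=\frac12\int_\Omega|\nabla_Au|^2+(\curl A)^2+\frac{(1-|u|^2)^2}{2\ep^2},
\qquad \nabla_Au=\nabla u-iAu .
\end{equation*}
The choice $A\equiv0$ gives the energy studied in \cite{bbh}, and \cite{ss} is a reference for the general case.

When $\ep$ is small, the zeroes of $u$ with nonzero degree, or vortices, are expensive. The ball construction of Jerrard \cite{j} and Sandier \cite{sa}, in the form of \cite[Theorem 4.1]{ss}, encloses them in balls of total radius $r$ that carry an energy of at least $\pi D(\log\frac{r}{\ep D}-C)$. Here $D$ is the sum of the absolute values of the degrees of the balls. Serfaty and Tice \cite{st} proved that the energy in excess of this amount, together with the sum of the squared degrees, controls the square of the Lorentz norm
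\begin{equation}\label{norm}
\|\nabla_Au\|_{\lti(U)}=\sup_{E\subset U,\ |E|>0}|E|^{-1/2}\int_E|\nabla_Au| ,
\end{equation}
where $U$ is the part of the domain covered by the balls. They complete a square with a vector field $G$ that imitates the vortices, and then estimate $G$ in $\lti$.

Their proof is long for two reasons. First, $|u|$ is treated one level set at a time, through the co-area formula, which calls for four auxiliary collections of balls and two phases of growth. Second, vortices of opposite signs may cancel as the balls merge. To bound $G$ by the final degrees, they change its amplitude at a transition time, sort the mergings into types, and run the energy estimates a second time.

These results were applied by Tice \cite{t} in the presence of an external field. In \cite{st2}, Serfaty and Tice gave a simpler estimate of $G$ for point vortices. It is in terms of the number of initial balls, which $D$ does not control when there are cancellations. Weak-$L^2$ estimates with a general compact target manifold were proved by Monteil, Rodiac and Van Schaftingen \cite{mrv1,mrv2}, and analogues for $p$-harmonic maps by Van Schaftingen and Van Vaerenbergh \cite{vv}. These three papers have no magnetic field, and the role of $\pi D$ is played there by a topological energy of the boundary datum.

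Our purpose is to prove the two theorems of \cite{st} in full, ball construction included, by an argument in which neither of the two difficulties arises.

\subsection{Heuristics for the choice of the field}

Suppose that $A=0$ and that $u=e^{i\varphi}$ outside the balls. On a circle of radius $s$, degree $d>0$ and unit tangent $\tau$, we have for any constant $g$
\begin{equation}\label{heur}
\frac12\int|\nabla\varphi|^2=\frac12\int|\nabla\varphi-g\tau|^2+2\pi dg-\pi sg^2 .
\end{equation}
The choice $g=d/s$ makes the last two terms as large as possible, but this is more than we need. To reach $\pi D\log\frac{r}{\ep D}$ it is enough to gain $\pi D\,dR/R$ when the total radius of the balls goes from $R$ to $R+dR$.

The total degree is at least $D$ at every stage, so some ball has $s/|d|\le R/D$. We enlarge that ball only, and take
\begin{equation*}
g=\frac{D}{|d|R},\qquad\text{so that}\qquad g\le\frac1s\quad\text{and}\quad g\le\frac DR .
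\end{equation*}
By the first inequality, the gain in \eqref{heur} is at least $\pi|d|g=\pi D/R$. Moreover, the set where $g>t$ consists of circles of length less than $2\pi/t$, all swept out while $R<D/t$. Its area is therefore at most $2\pi D/t^2$. This is the Lorentz estimate, and it makes no reference to the way in which the balls merged.

\subsection{Main results}

We set $\Omega_\ep=\{x\in\Omega\mid\dist(x,\partial\Omega)>\ep\}$ and, for $U\subset\Omega$,
\begin{align*}
F_\ep(|u|,U)&=\frac12\int_U\big|\nabla|u|\big|^2+\frac{(1-|u|^2)^2}{2\ep^2},\\
F_\ep^r(u,A,U)&=\frac12\int_U|\nabla_Au|^2+\frac{(1-|u|^2)^2}{2\ep^2}+r^2(\curl A)^2 .
\end{align*}
A closed ball $B$ is called \emph{inner} if $B\subset\Omega_\ep$. Its degree is then $d_B=\deg(u/|u|,\partial B)$, provided that $u\neq0$ on $\partial B$.

\begin{thm}[Lower bound with remainder]\label{thm1}
Let $\alpha\in(0,1)$, $\ep>0$ and $300\,\ep^{\alpha/2}<r<1$. Let $u$ and $A$ be $C^1$ in $\Omega$, with $F_\ep(|u|,\Omega)\le\ep^{\alpha-1}$. There are a finite collection $\cB$ of disjoint closed balls and a vector field $G$ such that, with
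\begin{equation*}
V=\Omega_\ep\cap\bigcup_{B\in\cB}B,\qquad D=\sum_{B\in\cB,\ B\subset\Omega_\ep}|d_B|,
\end{equation*}
the following statements are true.
\begin{enumerate}
\item The radii of the balls of $\cB$ add up to $r$.
\item $V$ contains every $x\in\Omega_\ep$ at which $\big||u(x)|-1\big|\ge\ep^{\alpha/4}$.
\item The energy satisfies
\begin{equation}\label{main1}
F_\ep^r(u,A,V)\ge\pi D\Big(\log\frac{r}{\ep D}-73\Big)
+\frac14\int_V\Big(|\nabla_{A+G}u|^2+\frac{(1-|u|^2)^2}{2\ep^2}\Big).
\end{equation}
\item $G$ vanishes outside $V$, and $\|Gu\|_{\lti(V)}^2\le32\pi D$.
\end{enumerate}
\end{thm}

The field $G$ is given explicitly in \eqref{defG}. If $D=0$, the logarithmic term is understood to be zero. The main result is the following.

\begin{thm}[Lorentz estimate]\label{thm2}
For the collection $\cB$ of Theorem \ref{thm1},
\begin{equation}\label{main2}
F_\ep^r(u,A,V)\ge\frac18\|\nabla_Au\|_{\lti(V)}^2+\pi D\Big(\log\frac{r}{\ep D}-81\Big).
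\end{equation}
\end{thm}

\begin{cor}\label{cor}
Under the same hypotheses,
\begin{equation*}
\|\nabla_Au\|_{\lti(\Omega)}^2\le8\Big(F_\ep(u,A)-\pi D\log\frac{r}{\ep D}+81\pi D\Big).
\end{equation*}
\end{cor}

Items 1--3 give Theorem 1 of \cite{st}, with $1/4$ in place of $1/18$. (The condition in item 2 is printed there with $|u(x)-1|$; the example $u\equiv-1$ shows that $\big||u(x)|-1\big|$ is meant.) Inequality \eqref{main2} gives Theorem 2 of \cite{st}, which has the additional term $\pi\sum d_B^2$ on the left. As in \cite{st}, the two theorems hold for one and the same collection of balls, produced by the proof.

Several ingredients are borrowed. The merging of balls comes from \cite{j,sa}. Three ideas are Jerrard's \cite{j}: to start from balls whose radii are controlled by their own energy, to grow those with the least ratio of radius to degree, and to shift that ratio by $\ep$ in the estimates. The completion of the square and the passage from Theorem \ref{thm1} to Theorem \ref{thm2} are those of \cite{st}, and the weight $|u|^{-2}$ in $G$ appears in Section 7 of that paper. Absorbing the deviation of $|u|$ from $1$ into the potential term, by means of an $L^4$ bound on a comparison field, goes back at least to Brezis, Merle and Rivi\`ere \cite{bmr}.

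What we add is the growth in discrete steps, the amplitude \eqref{defg} with its estimate (Lemma \ref{weak}), and the observation that this estimate supplies the $L^4$ bound.

\subsection{Plan}

Section \ref{sec2} collects the elementary facts about balls that we need. In Section \ref{sec3} we construct $\cB$, together with a family of thin annuli. In Section \ref{sec4} we define $G$ on these annuli and estimate it. The theorems are deduced in Section \ref{sec5}.

\section{Preliminaries on balls}\label{sec2}

From now on the hypotheses of Theorem \ref{thm1} are in force; in particular $\ep<1$. We write $\rho=|u|$, which is locally Lipschitz. The open disc of center $x$ and radius $t$ is $B(x,t)$. The radius of a ball $B$ is $r(B)$, and the sum of the radii in a collection $\mathcal{C}$ is $r(\mathcal{C})$.

\subsection{Merging and degrees}

If two closed balls with centers $a_1,a_2$ and radii $r_1,r_2$ meet, both lie in the closed ball with center $(r_1a_1+r_2a_2)/(r_1+r_2)$ and radius $r_1+r_2$. By repeating this replacement, we can split any finite family of closed balls into groups and enclose each group in a closed ball, so that the new balls are disjoint and the radius of each is the sum of the radii in its group. We call this \emph{merging} the family. The group of a new inner ball consists of inner balls. Hence merging preserves the total radius, and increases neither the number of inner balls nor the sum of their radii.

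A finite collection $\mathcal{C}$ of disjoint closed balls is \emph{admissible} if their interiors cover $\{x\in\Omega_\ep\mid|\rho(x)-1|\ge1/2\}$. The degrees of its inner balls are then defined, and we denote by $D(\mathcal{C})$ the sum of their absolute values.

Let $\mathcal{C}$ be admissible, and suppose that each of its balls lies in a ball of another finite disjoint collection $\mathcal{C}'$. Then $\mathcal{C}'$ is admissible. The zeroes of $u$ in an inner ball $B'\in\mathcal{C}'$ are interior to the balls $B\in\mathcal{C}$ contained in $B'$, so $d_{B'}$ is the sum of the corresponding $d_B$. Therefore
\begin{equation}\label{mono}
D(\mathcal{C}')\le D(\mathcal{C}).
\end{equation}

\subsection{Covering the set where $|u|$ is far from $1$}

The next lemma is a localized form of \cite[Proposition 4.8]{ss}. We prove it by the classical arguments of Morrey and Vitali.

\begin{lem}\label{cover}
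For each $\delta>0$, the set $K=\{x\in\overline{\Omega_\ep}\mid|\rho(x)-1|\ge\delta\}$ is covered by the interiors of finitely many disjoint closed balls $B$, each satisfying
\begin{equation*}
r(B)\le27\,\ep\,\delta^{-2}F_\ep(\rho,B\cap\Omega).
\end{equation*}
\end{lem}

\begin{proof}
We claim that for each $x\in K$ there is $t\in(0,\ep]$ such that
\begin{equation}\label{density}
F_\ep(\rho,B(x,t))\ge\frac{\delta^2t}{9\ep}.
\end{equation}
Suppose not, and let $m(t)=\frac1\pi\int_{B(0,1)}\rho(x+ty)\,dy$ be the mean of $\rho$ on $B(x,t)$. By the Cauchy-Schwarz inequality and $|1-\rho|\le|1-\rho^2|$, we have for a.e.\ $t\in(0,\ep)$
\begin{align*}
|m'(t)|^2&\le\frac1{\pi t^2}\int_{B(x,t)}|\nabla\rho|^2\le\frac{2\delta^2}{9\pi\ep t},\\
|m(\ep)-1|^2&\le\frac1{\pi\ep^2}\int_{B(x,\ep)}(1-\rho^2)^2\le\frac{4\delta^2}{9\pi}.
\end{align*}
Since $m(0)=\rho(x)$, integration gives $|\rho(x)-1|\le\frac{2\sqrt2+2}{3\sqrt\pi}\,\delta<\delta$, a contradiction.

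The set $K$ is compact, so finitely many discs satisfying \eqref{density} cover it. Go through them by decreasing radius, keeping a disc when it meets none of those already kept. This leaves disjoint discs $B(x_i,t_i)\subset\Omega$ such that the $B(x_i,3t_i)$ cover $K$. Merge the closures of the $B(x_i,3t_i)$. Each resulting ball $B$ has radius $3\sum t_i$, summed over its group, and contains the corresponding disjoint discs $B(x_i,t_i)$. Adding up \eqref{density} over the group gives the result.
\end{proof}

\section{The ball construction}\label{sec3}

\begin{prop}\label{balls}
There is an admissible collection $\cB$ satisfying items 1 and 2 of Theorem \ref{thm1}, with the following property. If $D=D(\cB)\ge1$, there are disjoint annuli
\begin{equation*}
S_k=\{x\mid r_k<|x-a_k|<r_k+w_k\},\qquad 0<w_k\le\ep,\qquad 0\le k<n,
\end{equation*}
and numbers $R_0\ge0$ and $R_{k+1}=R_k+w_k$, such that:
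\begin{enumerate}
\item[(a)] $B(a_k,r_k+w_k)\subset V$, $\rho>1/2$ on $S_k$, and $u$ has the same degree $d_k\neq0$ on all the circles $\partial B(a_k,s)\subset S_k$;
\item[(b)] $r_k/|d_k|\le R_k/D$;
\item[(c)] $R_0\le108\,\ep F_\ep(\rho,V)$ and $r/2\le R_n-R_0\le r$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: growth.} Let $\cB_0$ be the admissible collection given by Lemma \ref{cover} with $\delta=1/2$, and let $R_0$ be the sum of the radii of its inner balls.

Given $\cB_k$ and $R_k$, we stop if $D(\cB_k)=0$ or $R_k-R_0\ge r/2$. Otherwise, among the inner balls of $\cB_k$ with nonzero degree, we choose one that minimizes $r(B)/|d_B|$. Call its center $a_k$, its radius $r_k$ and its degree $d_k$. Let $w_k>0$ be the least of the following numbers: $\ep$, the distance from this ball to $\partial\Omega_\ep$, and its distances to the other balls of $\cB_k$. We increase its radius to $r_k+w_k$ and merge the collection. This gives an admissible collection $\cB_{k+1}$, and we set $R_{k+1}=R_k+w_k$. By induction,
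\begin{equation}\label{inner}
\sum_{B\in\cB_k,\ B\subset\Omega_\ep}r(B)\le R_k .
\end{equation}

The number of inner balls never increases. It drops whenever $w_k<\ep$, because the enlarged ball then touches $\partial\Omega_\ep$ or another ball. At every other step $R_k$ increases by $\ep$. So the process stops at some index $n$, and $R_n-R_0\le r/2+\ep\le r$.

\medskip
\emph{Step 2: the final collection.} Let $\mathcal{E}$ be given by Lemma \ref{cover} with $\delta=\ep^{\alpha/4}$. Since $F_\ep(\rho,\Omega)\le\ep^{\alpha-1}$,
\begin{equation*}
r(\cB_n)+r(\mathcal{E})\le108\,\ep^\alpha+\frac r2+\ep+27\,\ep^{\alpha/2}\le\frac r2+136\,\ep^{\alpha/2}<r .
\end{equation*}
To the balls of $\cB_n$ and $\mathcal{E}$ we add one more ball, placed anywhere, to bring the total radius to exactly $r$. Merging this family gives $\cB$, which is admissible and satisfies items 1 and 2.

\medskip
\emph{Step 3: the annuli.} Assume $D\ge1$. Each ball of $\cB_k$ lies in a ball of $\cB$, so $D(\cB_k)\ge D$ for all $k\le n$ by \eqref{mono}. In particular, the process stopped because $R_n-R_0\ge r/2$. The inner balls of $\cB_0$ are disjoint and lie in $V$, so Lemma \ref{cover} gives the bound on $R_0$. This proves (c).

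By the choice of $w_k$, the disc $B(a_k,r_k+w_k)$ lies in $\Omega_\ep$ and $S_k$ meets no ball of $\cB_k$. On the other hand, this disc lies in a ball of $\cB_{k+1}$, hence of every later collection. The annuli are therefore disjoint, and (a) follows from the admissibility of $\cB_k$.

Finally, every inner ball $B\in\cB_k$ satisfies $|d_B|\,r_k/|d_k|\le r(B)$, by minimality. Summing and using \eqref{inner}, we get $D(\cB_k)\,r_k/|d_k|\le R_k$, which implies (b).
\end{proof}

\section{The vector field $G$}\label{sec4}

In this section $D\ge1$. Let $\tau_k=(x-a_k)^\perp/|x-a_k|$ be the counterclockwise unit tangent field on $S_k$, and set
\begin{equation}\label{defg}
g_k=\frac{D}{|d_k|\,(R_k+\ep D)} .
\end{equation}
We define
\begin{equation}\label{defG}
X=\sgn(d_k)\,g_k\,\tau_k\quad\text{and}\quad G=\frac{X}{\rho^2}\qquad\text{on }S_k,
\end{equation}
and $X=G=0$ outside $S=\bigcup_kS_k$. From (b), $w_k\le\ep$, $|d_k|\ge1$ and $D\ge1$ we obtain
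\begin{equation}\label{key}
g_k\le\frac1{r_k+w_k},\qquad g_k\le\frac{D}{R_{k+1}},\qquad g_k\le\frac1\ep .
\end{equation}

\subsection{The $\lti$ estimate}

\begin{lem}\label{weak}
For all $t>0$ we have $|\{|X|>t\}|\le2\pi D/t^2$. Consequently
\begin{equation}\label{Xbounds}
\|X\|_{\lti(V)}^2\le8\pi D\qquad\text{and}\qquad\ep^2\int_S|X|^4\le4\pi D .
\end{equation}
\end{lem}

\begin{proof}
If $g_k>t$, then \eqref{key} gives $|S_k|\le2\pi(r_k+w_k)w_k\le2\pi w_k/t$ and $R_{k+1}<D/t$. The intervals $(R_k,R_{k+1})$ with $g_k>t$ are thus disjoint subsets of $(0,D/t)$, so their lengths $w_k$ add up to at most $D/t$. This proves the first assertion. It follows that for any measurable set $E\subset V$,
\begin{equation*}
\int_E|X|\le\int_0^\infty\min\Big(|E|,\frac{2\pi D}{t^2}\Big)dt=\sqrt{8\pi D|E|}.
\end{equation*}
Since $|X|\le1/\ep$, it also follows that $\int_S|X|^4\le\int_0^{1/\ep}4t^3\cdot2\pi Dt^{-2}\,dt=4\pi D/\ep^2$.
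\end{proof}

\subsection{The lower bound on the annuli}

On $S$ we write locally $u=\rho e^{i\varphi}$. The field $j=\nabla\varphi-A$ is defined on all of $S$.

\begin{lem}\label{gain}
We have
\begin{equation*}
\int_S\Big(X\cdot j-\frac{|X|^2}2\Big)+\frac{r^2}2\int_V(\curl A)^2\ge\pi D\log\frac{r}{2(R_0+\ep D)}-\frac\pi2 .
\end{equation*}
\end{lem}

\begin{proof}
Let $M=\|\curl A\|_{L^2(V)}$ and $r_k<s<r_k+w_k$. By (a), Stokes' theorem and the Cauchy-Schwarz inequality,
\begin{equation*}
\Big|\int_{\partial B(a_k,s)}j\cdot\tau_k-2\pi d_k\Big|=\Big|\int_{B(a_k,s)}\curl A\Big|\le\sqrt\pi\,sM .
\end{equation*}
Since $sg_k\le1$ and $2|d_k|-1\ge|d_k|$, we deduce
\begin{equation*}
\int_{\partial B(a_k,s)}\Big(X\cdot j-\frac{|X|^2}2\Big)
\ge2\pi|d_k|g_k-\pi sg_k^2-\sqrt\pi\,sg_kM
\ge\frac{\pi D}{R_k+\ep D}-\sqrt\pi M .
\end{equation*}
We integrate in $s$ and sum over $k$. By (c),
\begin{equation*}
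\sum_k\frac{w_k}{R_k+\ep D}\ge\int_{R_0}^{R_n}\frac{dR}{R+\ep D}\ge\log\frac{r}{2(R_0+\ep D)},
\end{equation*}
while $\sqrt\pi M\sum_kw_k\le\sqrt\pi Mr\le\frac12r^2M^2+\frac\pi2$. The lemma follows.
\end{proof}

\section{Proof of the main results}\label{sec5}

\subsection{Proof of Theorem \ref{thm1}}

We take the collection $\cB$ of Proposition \ref{balls}, so items 1 and 2 hold. If $D=0$, items 3 and 4 hold with $G=0$. Assume then that $D\ge1$, and define $G$ by \eqref{defG}. Since $\rho>1/2$ on $S\subset V$, we have $|Gu|\le2|X|$, and item 4 follows from \eqref{Xbounds}.

To prove item 3, set
\begin{equation*}
H=\frac12\int_V\Big(|\nabla_{A+G}u|^2+\frac{(1-\rho^2)^2}{2\ep^2}\Big).
\end{equation*}
On $S$ we have $|\nabla_Au|^2=|\nabla\rho|^2+\rho^2|j|^2$ and $|\nabla_{A+G}u|^2=|\nabla\rho|^2+\rho^2|j-G|^2$. Expanding the square and using $\rho^2G=X$, we find
\begin{equation}\label{square}
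F_\ep^r(u,A,V)=H+\int_S\Big(X\cdot j-\frac{|X|^2}2\Big)+\frac{r^2}2\int_V(\curl A)^2-\int_S\frac{1-\rho^2}{2\rho^2}|X|^2 .
\end{equation}
By $\rho>1/2$, Young's inequality and \eqref{Xbounds}, the last integral is at most
\begin{equation*}
\int_S2|1-\rho^2|\,|X|^2\le\int_S\Big(\frac{(1-\rho^2)^2}{16\ep^2}+16\ep^2|X|^4\Big)\le\frac H4+64\pi D .
\end{equation*}
Inserting this and Lemma \ref{gain} into \eqref{square} gives
\begin{equation}\label{almost}
F_\ep^r(u,A,V)\ge\frac{3H}4+\pi D\log\frac{r}{2\ep D}-\pi D\log\Big(1+\frac{R_0}{\ep D}\Big)-64\pi D-\frac\pi2 .
\end{equation}

It remains to remove $R_0$. Since $|\nabla\rho|\le|\nabla_{A+G}u|$ a.e., (c) gives $R_0\le108\,\ep H$. For $x\ge0$ and $\lambda\ge1$ we have $\log(1+x)\le\log\lambda+x/\lambda$. With $\lambda=432\pi$, this yields
\begin{equation*}
\pi D\log\Big(1+\frac{R_0}{\ep D}\Big)\le\pi D\log(432\pi)+\frac H4 .
\end{equation*}
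As $D\ge1$ and $64+\frac12+\log(864\pi)<73$, inequality \eqref{almost} becomes
\begin{equation*}
F_\ep^r(u,A,V)\ge\frac H2+\pi D\Big(\log\frac{r}{\ep D}-73\Big),
\end{equation*}
which is \eqref{main1}. \qed

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}

The expression \eqref{norm} defines a norm, which is at most the $L^2$ norm by the Cauchy-Schwarz inequality. Since $\nabla_Au=\nabla_{A+G}u+iGu$, item 4 of Theorem \ref{thm1} gives, for $U=V$ or $U=\Omega$,
\begin{equation}\label{triangle}
\frac18\|\nabla_Au\|_{\lti(U)}^2\le\frac14\int_U|\nabla_{A+G}u|^2+\frac14\|Gu\|_{\lti(V)}^2\le\frac14\int_U|\nabla_{A+G}u|^2+8\pi D .
\end{equation}
With $U=V$, this and \eqref{main1} prove \eqref{main2}.

For the corollary, recall that $r<1$ and that $G=0$ outside $V$. Adding the energy in $\Omega\setminus V$ to \eqref{main1}, we get
\begin{equation*}
F_\ep(u,A)\ge\pi D\Big(\log\frac{r}{\ep D}-73\Big)+\frac14\int_\Omega|\nabla_{A+G}u|^2 ,
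\end{equation*}
and we conclude by \eqref{triangle} with $U=\Omega$. \qed

\end{document}
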